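\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}

\numberwithin{equation}{section}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Maximal singular subschemes in $\PP^n$]
{Hypersurfaces and hyperplane arrangements with a maximal singular subscheme in $\PP^n$}
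\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the degree of the codimension two singular subscheme of any reduced hypersurface in $\PP^n$ in terms of its higher Jacobian relations, with equality exactly for free divisors. For hyperplane arrangements whose restrictions are semistable, we obtain a sharp bound depending only on $n$ and on the number of hyperplanes: the full monomial arrangements are extremal in every dimension. Two questions of Dimca on tame surfaces are also answered.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$ and a square-free form $f\in S=\C[x_0,\dots,x_n]$ of degree $d\geq 2$. The partial derivatives of $f$ define the singular subscheme $\Sigma$ of the hypersurface $D:f=0$ in $\PP^n$. We write $\sigma(D)$ for the length of the intersection of $\Sigma$ with a general plane. Thus $\sigma(D)=\deg\Sigma$ when $\dim\Sigma=n-2$, and $\sigma(D)=0$ otherwise. Let $AR(f)\subset S^{n+1}$ be the graded module of relations among the partial derivatives, and let $mdr(f)$ be its initial degree. Following K.~Saito \cite{KS}, one calls $D$ \emph{free with exponents} $d_1,\dots,d_n$ if $AR(f)\cong\bigoplus_i S(-d_i)$.

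For a plane curve, $\sigma(D)$ is the global Tjurina number, and its extremal behaviour is described by a theorem of du Plessis and Wall \cite{dPW}.

\begin{thm}
\label{thm0}
Let $n=2$ and $r=mdr(f)\leq (d-1)/2$. Then
$$\sigma(D)\leq (d-1)^2-r(d-1-r),$$
with equality if and only if $D$ is free.
\end{thm}

Dimca \cite{D} extended this to the surfaces in $\PP^3$ which satisfy a tameness condition, recalled in Section 5. Further work on Jacobian syzygies and on the degree of $\Sigma$ in higher dimension can be found in \cite{DS}, and a related theory for $2\times 4$ matrices in \cite{JMN}.

In this note we allow any $n$ and any reduced $D$. Besides $m_1(f)=mdr(f)$, we use the least degree $m_p(f)$ of a nonzero $p$-cycle in the Koszul complex of the partial derivatives, see Definition \ref{def1}. Our first result is the following.

\begin{thm}
\label{thmA}
Let $D:f=0$ be a reduced hypersurface of degree $d$ in $\PP^n$. Let $e_1,\dots,e_n$ be real numbers with sum $d-1$ such that
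$$m_p(f)\geq e_1+\dots+e_p \quad\text{for } 1\leq p\leq n-1,$$
and set $s_1=\sum_i e_i$, $s_2=\sum_{i<j}e_ie_j$. Then
$$\sigma(D)\leq s_1^2-s_2,$$
with equality if and only if $D$ is free with exponents $e_1,\dots,e_n$.
\end{thm}

Our main result concerns the case when $D$ is the union of an arrangement $\A$ of $d$ hyperplanes. Here the numbers $m_p(f)$ can be eliminated altogether. If $L$ runs through the codimension two intersections of $\A$, and $\nu_L$ is the number of hyperplanes containing $L$, then
\begin{equation}
\label{eqsigma}
\sigma(\A):=\sigma(D)=\sum_L(\nu_L-1)^2=d(d-1)-\sum_L(\nu_L-1).
\end{equation}
The last sum is the second Betti number of the complement of $\A$ in $\C^{n+1}$, so to maximize $\sigma(\A)$ is to minimize this Betti number. Pencils and similar degenerate arrangements have to be excluded. We call $\A$ \emph{semistable} if, for $1\leq c\leq n$, each linear subspace of codimension $c$ lies in at most $cd/(n+1)$ hyperplanes of $\A$. This is the usual condition from geometric invariant theory. We call $\A$ \emph{hereditarily semistable} if $\A$ and its restrictions to all its intersections of dimension at least $2$ are semistable. Put
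$$u=\frac{2(d-n-1)}{n(n+1)},\qquad
\sigma_n(d)=\frac{n+1}{2n}(d-1)^2+\frac{n-1}{6n(n+1)}(d-n-1)^2.$$

\begin{thm}
\label{thmB}
Let $\A:f=0$ be an arrangement of $d$ hyperplanes in $\PP^n$ having no common point.

\begin{enumerate}

\item If $\A$ is hereditarily semistable, then $m_p(f)\geq p+\binom{p+1}{2}u$ for $1\leq p\leq n$, and
$$\sigma(\A)\leq \sigma_n(d).$$
The last inequality is an equality if and only if $\A$ is free with exponents $u+1,2u+1,\dots,nu+1$. For every $n\geq 2$ and every integer $u\geq 1$, this happens for the full monomial arrangement
$$x_0x_1\cdots x_n\prod_{i<j}(x_i^u-x_j^u)=0.$$

\item Without any semistability assumption, if no point lies on more than $h$ hyperplanes of $\A$, then
$$\sigma(\A)\leq\sigma_n(d)+h\left(h+\frac d3\right).$$

\end{enumerate}
\end{thm}

For $n=2$, the bound in (1) can be deduced from Theorem \ref{thm0} and the classical bound $3r$ for the number of invariant lines of a plane foliation of degree $r>0$, see \cite{P}. In higher dimension, the closest result we know is the Miyaoka--Yau inequality of de Borbon and Panov \cite{dBP}, which extends an inequality of Langer \cite{L} for lines. For stable arrangements it reads $\sum_L\nu_L\geq \frac{n-1}{n+1}d^2+d$. Since $\nu_L-1\geq \nu_L/2$, it bounds $\sum_L(\nu_L-1)$ from below with leading term $\left(\frac12-\frac1{n+1}\right)d^2$. Theorem \ref{thmB} gives the leading term
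$$\left(\frac12-\frac{2n+1}{3n(n+1)}\right)d^2,$$
which is optimal under the hypothesis of (1). For planes in $\PP^3$, the constant $1/4$ is replaced by $11/36$.

Theorem \ref{thmB} also constrains the exponents of free arrangements, see Corollary \ref{corexp}. We do not settle Terao's conjecture, which was one motivation for \cite{D}. Corollary \ref{corT} only translates it into inequalities for the numbers $m_p(f)$. In the last section we answer the two questions asked in \cite{D}: a nearly free surface need not be tame, and the tameness of a plane arrangement is not combinatorial.

\section{Higher Jacobian relations}

Let $V=\C^{n+1}$. A polynomial $p$-vector is an element of $S\otimes\Lambda^pV$, and its degree is the degree of its coefficients. We write $\iota_\omega$ for the contraction with a $1$-form $\omega$, and $E=\sum x_i\partial_i$ for the Euler vector field.

\begin{definition}
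\label{def1}
For $1\leq p\leq n$, the module of \emph{Jacobian relations of order $p$} is
$$AR^p(f)=\{\eta\in S\otimes\Lambda^pV \ : \ \iota_{df}\eta=0\}.$$
We denote by $m_p(f)$ the least degree of a nonzero homogeneous element of $AR^p(f)$.
\end{definition}

In particular $AR^1(f)=AR(f)$. The sheaf $\F$ associated to $AR(f)$ is reflexive of rank $n$, and sits in the exact sequence
$$0\to\F\to\OO^{n+1}\to\OO(d-1)\to\OO_\Sigma(d-1)\to 0.$$
We identify characteristic classes on $\PP^n$ with rational numbers. As $D$ is reduced, $\Sigma$ has codimension at least two, and the sequence gives
\begin{equation}
\label{eqch}
c_1(\F)=1-d,\qquad \sigma(D)=\frac{(d-1)^2}{2}+\ch_2(\F).
\end{equation}

The module $AR^p(f)$ is reflexive, and it agrees with $\Lambda^pAR(f)$ away from the locus $df=0$. Hence the two modules coincide when $D$ is free. If the exponents are $d_1\leq\dots\leq d_n$, we get
\begin{equation}
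\label{eqfree}
m_p(f)=d_1+\dots+d_p,\qquad \sigma(D)=\frac12\Big((d-1)^2+\sum_i d_i^2\Big).
\end{equation}

For an arbitrary $D$, the exponents are replaced by slopes. Recall that the slope of a torsion-free sheaf is $\mu=c_1/\rank$. Stability of sheaves always refers to $\mu$. By refining the Harder--Narasimhan filtration, see \cite[Section 1.6]{HL}, we obtain a filtration
\begin{equation}
\label{eqfil}
0=\F_0\subset\F_1\subset\dots\subset\F_t=\F
\end{equation}
whose quotients $\G_j=\F_j/\F_{j-1}$ are torsion-free and stable, with non-increasing slopes. Let $\epsilon_1\leq\dots\leq\epsilon_n$ be the list of the numbers $-\mu(\G_j)$, each repeated $\rank\G_j$ times. Their sum is $d-1$.

\begin{lem}
\label{lem1}
If $\epsilon_p<\epsilon_{p+1}$, then $m_p(f)\leq\epsilon_1+\dots+\epsilon_p$.
\end{lem}

\proof
There is an index $j$ with $\rank\F_j=p$, and $\det\F_j=\OO(-m)$ for $m=\epsilon_1+\dots+\epsilon_p$. Away from a set of codimension two, $\F_j$ is locally free, and the $p$-th exterior power of $\F_j\to\OO^{n+1}$ is a nonzero section of $\Lambda^pV\otimes\OO(m)$. This section extends to a polynomial $p$-vector of degree $m$. It is annihilated by $\iota_{df}$, since $\F_j\subset\F$.
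\endproof

The next statement is Bogomolov's inequality together with its equality case. Splitting criteria of a similar shape, in which $c_2$ is compared with the splitting type on a line or on a hyperplane, are due to Elencwajg and Forster \cite{EF} and, for arrangements, to Abe and Yoshinaga \cite{AY}.

\begin{prop}
\label{prop1}
One has $\ch_2(\F)\leq\frac12\sum_i\epsilon_i^2$. If equality holds, then $D$ is free with exponents $\epsilon_1,\dots,\epsilon_n$.
\end{prop}

\proof
Bogomolov's inequality \cite[Theorem 7.3.1]{HL} says that a semistable torsion-free sheaf $\G$ of rank $r$ on $\PP^n$ satisfies $\ch_2(\G)\leq r\mu(\G)^2/2$. Adding these inequalities for the sheaves $\G_j$ gives the first claim.

Suppose that equality holds, and let $\G$ be one of the $\G_j$. The bidual $\G^{**}$ is stable with the same slope, and $\ch_2(\G^{**})-\ch_2(\G)$ is the degree of the codimension two part of $\G^{**}/\G$. By Bogomolov's inequality for $\G^{**}$, this degree is zero. So, outside a set of codimension at least three, $\G$ equals $\G^{**}$ and is locally free.

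We claim that $r=\rank\G$ is $1$. Let $Y$ be a general complete intersection surface of suitably large multidegree, with $Y=\PP^2$ if $n=2$. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL}, $\G|_Y$ is a stable vector bundle. It satisfies $2rc_2=(r-1)c_1^2$. A stable bundle on a projective surface has a Hermite--Einstein metric \cite{Do}, and this equality forces the metric to be projectively flat \cite[Chapter IV, \S 4]{K}. Hence the endomorphism bundle of $\G|_Y$ is flat. It is therefore trivial, as $Y$ is simply connected. A stable bundle has only scalar endomorphisms, so $r=1$.

It follows that there is a closed set $Z$ of codimension at least three such that, on $U=\PP^n\setminus Z$, the quotients of \eqref{eqfil} are the line bundles $\OO(-\epsilon_i)$. For every $k$ we have $H^1(\PP^n,\OO(k))=0$ and $H^2_Z(\OO(k))=0$, hence $H^1(U,\OO(k))=0$. So the filtration splits over $U$. Since $\F$ is reflexive, $\F\cong\bigoplus_i\OO(-\epsilon_i)$ on $\PP^n$. We conclude by using $AR(f)=\bigoplus_kH^0(\F(k))$.
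\endproof

\section{Logarithmic polyvectors of an arrangement}

In this section $\A$ is a finite set of $d$ linear hyperplanes $H=\ker\alpha_H$ in $\C^\ell$, with $\ell\geq2$, regarded also as an arrangement in $\PP^{\ell-1}$. The rank of a subset of $\A$ is the dimension of the span of its forms $\alpha_H$, and $\A$ is \emph{essential} if it has rank $\ell$. For $H\in\A$, the restriction $\A^H$ is the set of the distinct hyperplanes $H\cap H'$ of $H$, where $H'\in\A\setminus\{H\}$. Note that
\begin{equation}
\label{eqdelta}
|\A|-1-|\A^H|=\sum_{L\subset H}(\nu_L-2).
\end{equation}

We first need a hyperplane with a large restriction. For stable arrangements the following lemma is a consequence of \cite{dBP}, and bounds of this type are also studied by Kroeker and Lund \cite{KL}. We claim no novelty for it, and give a proof because we need it for arbitrary subarrangements. The idea of balancing the vectors and then estimating a Gram matrix is familiar from \cite{F} and \cite{DSW}.

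\begin{lem}
\label{lem2}
Every nonempty arrangement $\B$ of rank $\rho$ contains a hyperplane $H$ such that
$$|\B|-1-|\B^H|\leq 2\left(\frac{|\B|}{\rho}-1\right).$$
\end{lem}

\proof
We use the following case of the Kempf--Ness theorem, see \cite[Chapters 4 and 8]{MFK}. Let $v_1,\dots,v_N$ be nonzero vectors in $\C^q$ such that each subspace $W'$ contains at most $N\dim W'/q$ of them. Then the closure of the $SL_q$-orbit of $([v_1],\dots,[v_N])\in(\PP^{q-1})^N$ contains a point represented by unit vectors $w_i$ with
\begin{equation}
\label{eqKN}
\sum_i w_iw_i^*=\frac Nq\Id.
\end{equation}
Since ranks can only drop in a limit, any set of the $w_i$ has rank at most that of the corresponding set of the $v_i$.

Let $W$ be the span of the forms of $\B$. Among the subspaces $X\subsetneq W$, choose one which minimizes
$$s=\frac{\#\{H\in\B : \alpha_H\notin X\}}{\dim W/X}.$$
Comparison with the zero subspace gives $s\leq|\B|/\rho$. Let $\B'=\{H\in\B:\alpha_H\notin X\}$, $N=|\B'|$ and $q=\dim W/X$. By minimality, a subspace $X'/X$ of $W/X$ contains at most $s\dim X'/X$ of the images of the forms $\alpha_H$, $H\in\B'$. So we obtain unit vectors $w_H$, $H\in\B'$, satisfying \eqref{eqKN}. Taking the trace of the square of \eqref{eqKN} gives
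\begin{equation}
\label{eqgram}
\sum_{H\ne H'}|\langle w_H,w_{H'}\rangle|^2=N(s-1),
\end{equation}
where the sum is over ordered pairs in $\B'$.

We group these pairs according to $L=H\cap H'$. Let $\nu$ and $\nu'$ be the numbers of hyperplanes of $\B$ and of $\B'$ containing $L$, and let $P\subset W$ be the $2$-dimensional space of forms vanishing on $L$. We claim that $L$ contributes at least $\nu'(\nu-2)/2$ to \eqref{eqgram}.

If $P\cap X=0$, then $\nu'=\nu$. The Gram matrix of the corresponding $w_H$ has trace $\nu$ and rank at most $2$, so its square has trace at least $\nu^2/2$. The contribution is thus at least $\nu^2/2-\nu$. If $\dim(P\cap X)=1$, then $\nu'\geq\nu-1$ and these $w_H$ are proportional. The contribution is $\nu'(\nu'-1)\geq\nu'(\nu-2)$. Finally, if $P\subset X$, then $\nu'=0$. This proves the claim.

Summing over $L$ and applying \eqref{eqdelta} to $\B$, we find
$$\frac12\sum_{H\in\B'}\left(|\B|-1-|\B^H|\right)\leq N(s-1).$$
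The lemma follows by averaging over $\B'$.
\endproof

A polynomial $k$-vector $\xi$ on $\C^\ell$ is \emph{logarithmic} along $\A$ if $\alpha_H$ divides $\iota_{d\alpha_H}\xi$ for every $H\in\A$. The key step towards Theorem \ref{thmB} is the following estimate. Its proof uses restriction to a hyperplane, as in Terao's addition-deletion theory \cite[Chapter 4]{OT} and in Abe's division theorem \cite{A}, but the hyperplane is chosen according to $\xi$.

\begin{thm}
\label{thmkey}
Let $\A$ be an essential arrangement of $d$ hyperplanes in $\C^\ell$, and put $u=(d-\ell)/\binom\ell2$. Let $h\geq0$, and assume that
\begin{itemize}
\item[$(*)$] either $\A$ is hereditarily semistable, or no point of $\PP^{\ell-1}$ lies on more than $h$ hyperplanes of $\A$.
\end{itemize}
Then, for $2\leq k\leq\ell$, every nonzero homogeneous logarithmic $k$-vector $\xi$ satisfies
$$\deg\xi\geq k+\binom k2u-h.$$
\end{thm}

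\proof
We fix $k$ and use induction on $\ell\geq k$. Since $u\geq0$, we have
\begin{equation}
\label{eqd}
d=\ell+\binom\ell2u\geq k+\binom k2u.
\end{equation}
If $\ell=k$, then $\xi$ has a single coefficient, which is divisible by every $\alpha_H$. Hence $\deg\xi\geq d$ and we are done.

Let $\ell>k$. Denote by $\B$ the set of those $H\in\A$ for which $\alpha_H$ does not divide $\xi$, put $t=d-|\B|$, and write
$$\xi=\xi_0\prod_{H\in\A\setminus\B}\alpha_H.$$
Then $\xi_0$ is logarithmic along $\B$. If $|\B|\leq h$, then $\deg\xi\geq t\geq d-h$, and \eqref{eqd} gives the result.

Suppose now that $|\B|>h$, and let $\rho\geq1$ be the rank of $\B$. Then $|\B|/\rho\leq d/\ell$. Indeed, this is obvious if $\rho=\ell$. If $\rho<\ell$, the hyperplanes of $\B$ have a common point, so the first alternative in $(*)$ holds, and the inequality is the semistability of $\A$. By Lemma \ref{lem2} there is a hyperplane $H\in\B$ with
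\begin{equation}
\label{eqH}
\delta:=|\B|-1-|\B^H|\leq2\left(\frac d\ell-1\right)=(\ell-1)u.
\end{equation}

The restriction $\xi_0|_H$ is nonzero, because $H\in\B$. It takes values in $\Lambda^kH$, because $\iota_{d\alpha_H}\xi_0$ vanishes on $H$. Restricting to $H$ the divisibility conditions for the other members of $\B$, we see that $\xi_0|_H$ is logarithmic along $\B^H$. Put $t'=|\A^H|-|\B^H|$, so that $0\leq t'\leq t$. Multiplying $\xi_0|_H$ by equations of the $t'$ hyperplanes in $\A^H\setminus\B^H$, we get a nonzero $k$-vector on $H$ which is logarithmic along $\A^H$.

The arrangement $\A^H$ is essential and satisfies $(*)$ with the same $h$. (For $\ell=3$, note that every essential arrangement in $\PP^1$ is semistable.) With $c=\binom k2/\binom{\ell-1}2\leq1$, the induction hypothesis reads
$$\deg\xi_0+t'\geq k+c\left(|\B^H|+t'-\ell+1\right)-h.$$
We add to this the inequality $t-t'\geq c(t-t')$ and use $|\B^H|+t=d-1-\delta$. The result is
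$$\deg\xi\geq k+c\,(d-\ell-\delta)-h.$$
Finally, \eqref{eqH} gives
$$d-\ell-\delta\geq\binom\ell2u-(\ell-1)u=\binom{\ell-1}2u,$$
which completes the induction.
\endproof

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

We begin with Theorem \ref{thmA}. Summation by parts, together with $\sum e_i=\sum\epsilon_i$, gives
$$\sum_ie_i^2-\sum_i\epsilon_i^2=\sum_i(e_i-\epsilon_i)^2+2\sum_{p=1}^{n-1}(\epsilon_{p+1}-\epsilon_p)\sum_{i\leq p}(\epsilon_i-e_i).$$
If $\epsilon_p<\epsilon_{p+1}$, then $\sum_{i\leq p}\epsilon_i\geq m_p(f)\geq\sum_{i\leq p}e_i$ by Lemma \ref{lem1}. Hence all the terms of the sum over $p$ are nonnegative. Now $s_1^2-s_2=\frac12\left((d-1)^2+\sum e_i^2\right)$, so \eqref{eqch} yields
$$s_1^2-s_2-\sigma(D)\geq\frac12\sum_i(e_i-\epsilon_i)^2+\Big(\frac12\sum_i\epsilon_i^2-\ch_2(\F)\Big).$$
By Proposition \ref{prop1} the right hand side is nonnegative. If it vanishes, then $e_i=\epsilon_i$ for all $i$, and $D$ is free with these exponents. The converse follows from \eqref{eqfree}. This proves Theorem \ref{thmA}.

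\begin{rk}
\label{rktame}
One may always take $e_p=m_p(f)-m_{p-1}(f)$, where $m_0(f)=0$ and $m_n(f)=d-1$. By \eqref{eqfree}, equality for this choice is equivalent to the freeness of $D$.

For a tame surface with $e_1\leq e_2\leq e_3$ as in \cite[Theorem 1.3]{D}, there is an exact sequence $0\to S(-e_1)\oplus S(-e_2)\to AR(f)\to S(-e_3)$. It gives $m_1(f)=e_1$ and $m_2(f)=e_1+e_2$. So that theorem is a special case of Theorem \ref{thmA}.
\end{rk}

There is also a bound which involves only $mdr(f)$, as in Theorem \ref{thm0}.

\begin{cor}
\label{cormdr}
Every reduced hypersurface $D:f=0$ of degree $d$ in $\PP^n$, with $r=mdr(f)$, satisfies
$$\sigma(D)\leq(d-1)^2-r(d-1-r)-\frac{n-2}{2(n-1)}\,r^2.$$
\end{cor}

\proof
If $0\neq\eta\in AR^p(f)$ and $p\geq2$, then some $\iota_{dx_i}\eta$ is a nonzero element of $AR^{p-1}(f)$. So $m_p(f)\geq r$ for all $p$. Apply Theorem \ref{thmA} with $e_1=\dots=e_{n-1}=r/(n-1)$ and $e_n=d-1-r$.
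\endproof

\begin{ex}
Let $g\in\C[x_1,\dots,x_n]$ be a nonsingular form of degree $r+1\geq2$, and let $f=g^k+x_0^d$, where $d=k(r+1)$ and $k\geq2$. In any Jacobian relation, the coefficient of $\partial f/\partial x_0$ is divisible by $g^{k-1}$. So the relations of degree at most $r$ are relations among the partial derivatives of $g$, and $mdr(f)=r$. Moreover
$$\sigma(D)=(d-1)(d-1-r)=(d-1)^2-r(d-1-r)-r^2.$$
Thus the first two terms in Corollary \ref{cormdr} cannot be improved.
\end{ex}

Since $\sigma(\A)$ depends only on the intersection lattice, Theorem \ref{thmA} and \eqref{eqfree} have the following consequence.

\begin{cor}
\label{corT}
Suppose that the arrangement $\A:f=0$ in $\PP^n$ has the intersection lattice of a free arrangement in $\PP^n$ with exponents $d_1\leq\dots\leq d_n$. Then $\A$ is free if and only if $m_p(f)\geq d_1+\dots+d_p$ for $1\leq p\leq n-1$.
\end{cor}

Here the ``only if'' part also uses Terao's factorization theorem \cite[Theorem 4.137]{OT}, by which the lattice of a free arrangement determines its exponents.

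\medskip

We now prove Theorem \ref{thmB}. Take $\ell=n+1$, so that the two definitions of $u$ agree, and put $h=0$ in case (1). Let $\eta\in AR^p(f)$ be nonzero and homogeneous. The identity
$$0=\iota_{df}\eta=\sum_{H\in\A}\frac f{\alpha_H}\,\iota_{d\alpha_H}\eta$$
shows that $\eta$ is logarithmic along $\A$. Hence so is the $(p+1)$-vector $\xi=E\wedge\eta$. It is nonzero, because $\iota_{df}\xi=(\deg f)\,f\eta$. As $\deg\xi=\deg\eta+1$, Theorem \ref{thmkey} gives
$$m_p(f)\geq p+\binom{p+1}2u-h=\sum_{i=1}^p(iu+1)-h.$$
So Theorem \ref{thmA} applies with
$$e_1=u+1-h,\qquad e_i=iu+1\ \text{ for } 1<i<n,\qquad e_n=nu+1+h.$$
The numbers $iu+1$ form an arithmetic progression with sum $d-1$, whence
$$\sum_{i=1}^n(iu+1)^2=\frac{(d-1)^2}n+\frac{n(n^2-1)}{12}u^2.$$
It follows that
$$s_1^2-s_2=\frac12\Big((d-1)^2+\sum_ie_i^2\Big)=\sigma_n(d)+h\big(h+(n-1)u\big).$$
For $h=0$ this is the inequality in (1), together with its equality case. In general $(n-1)u\leq d/3$, and we get (2).

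It remains to treat the full monomial arrangement. It is free with exponents $u+1,\dots,nu+1$, by Saito's criterion applied to the vector fields $\sum_jx_j^{iu+1}\partial_j$, $0\leq i\leq n$. Its restriction to any of its hyperplanes is again a full monomial arrangement, so we only have to check that it is semistable. Let $\pi_H$ be the orthogonal projection of $V^*$ onto $\C\alpha_H$. The monomial arrangement is invariant under coordinate permutations and under the diagonal matrices whose entries are $u$-th roots of unity. For $u\geq2$ these act irreducibly. For $u=1$ it is the braid arrangement, on whose ambient space the symmetric group on $n+2$ letters acts irreducibly. In either case, for an invariant Hermitian product, Schur's lemma gives $\sum_H\pi_H=\frac d{n+1}\Id$. If $\pi$ is the orthogonal projection onto a subspace $W\subset V^*$, the number of forms $\alpha_H$ lying in $W$ is at most
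$$\sum_H\tr(\pi\pi_H)=\frac{d\dim W}{n+1}.$$
This completes the proof of Theorem \ref{thmB}.

\begin{cor}
\label{corexp}
The exponents $d_1\leq\dots\leq d_n$ of a hereditarily semistable free arrangement of $d$ hyperplanes in $\PP^n$ satisfy $d_1+\dots+d_p\geq p+\binom{p+1}2u$ for all $p$. In particular
$$d_n\leq\frac{2d}{n+1}-1\qquad\text{and}\qquad d_n-1\leq n(d_1-1).$$
\end{cor}

\proof
Combine Theorem \ref{thmB} with \eqref{eqfree}. The cases $p=1$ and $p=n-1$ read $d_1\geq u+1$ and $d_n\leq nu+1$.
\endproof

\begin{ex}
\label{exsharp}
(i) The monomial arrangements are not the only extremal ones. The reflection arrangements of the groups $H_3$, $G_{25}$ and $G_{26}$ are semistable by the argument above, and are free with exponents $(5,9)$, $(4,7)$ and $(7,13)$. The $40$ reflection planes of $G_{32}$ in $\PP^3$ have exponents $(7,13,19)$, and the restriction to each plane is the arrangement of $G_{26}$, see \cite[Chapter 6 and Appendix C]{OT}. All four attain the bound. For instance, $\sigma_3(40)=1050$. We do not classify the extremal arrangements here.

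\medskip

\noindent (ii) In Theorem \ref{thmB} (1) it is not enough to assume that $\A$ itself is semistable. The arrangement $(x_0^k-x_1^k)(x_2^k-x_3^k)=0$ of $d=2k\geq 6$ planes is semistable, but
$$\sigma(\A)=2(k-1)^2+k^2=\sigma_3(d)+\frac{(d-4)^2}{18}.$$

\medskip

\noindent (iii) The inequality of Theorem \ref{thmB} (1) involves only the intersection lattice, but it depends on the ground field. The seven lines of the Fano plane satisfy the semistability condition, while $\sum_L(\nu_L-1)^2=28>\sigma_2(7)$.
\end{ex}

\section{Two questions on tame surfaces}

Let $n=3$ and $S=\C[x,y,z,w]$. Choose a nonzero relation $\rho_1\in AR(f)$ of least degree, and a homogeneous relation $\rho_2\notin S\rho_1$ of least degree. The surface $f=0$ is \emph{tame} in the sense of \cite{D} if, for some such choice, $AR(f)/(S\rho_1+S\rho_2)$ is torsion-free. Note that the entries of $\rho_1$ are coprime. Hence $AR(f)/S\rho_1$ is torsion-free, and $S\rho_1+S\rho_2$ has rank $2$. The surface is \emph{nearly free} if $AR(f)$ is minimally generated by four elements of degrees $d_1\leq d_2\leq d_3=d_4$, with $d_1+d_2+d_3=d$, subject to a single relation, of degree $d_3+1$.

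Dimca asked whether a nearly free surface can fail to be tame, and whether the tameness of a plane arrangement is combinatorial \cite[Questions 2.6 and 2.8]{D}. Both answers come from a standard construction, the parallel connection with a pencil.

\begin{lem}
\label{lem3}
Let $g\in R=\C[x,y,z]$ define a line arrangement containing the line $x=0$, and let $f=g\cdot(w^k-x^k)$. Then
$$AR(f)\cong M\oplus S(-k),\qquad\text{where } M=AR(g)\otimes_RS.$$
\end{lem}

\proof
For a reduced form $F$, let $\Der(F)$ be the module of vector fields $\theta$ with $\theta(F)\in(F)$. Then $AR(F)$ is isomorphic to the quotient of $\Der(F)$ by the multiples of the Euler field. Any $\theta\in\Der(g)\otimes_RS$ lifts to
$$\theta+\frac{\theta(x)}x\,w\,\partial_w\in\Der(f),$$
and the Euler field lifts to the Euler field. Conversely, the first three components of an element of $\Der(f)$ form an element of $\Der(g)\otimes_RS$. After subtracting its lift, we are left with a multiple of $(w^k-x^k)\partial_w$.
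\endproof

\begin{prop}
\label{prop2}
(i) The arrangement of ten planes
$$xyz(x-z)(y-z)(x+2y+z)(w^4-x^4)=0$$
is nearly free and is not tame.

\noindent (ii) There are two arrangements of $19$ planes in $\PP^3$ with isomorphic intersection lattices, exactly one of which is tame.
\end{prop}

\proof
(i) Let $g$ be the product of the first six factors and $\alpha=x+2y+z$. By Saito's criterion, the logarithmic vector fields of the first five lines have the basis $E$, $\theta_1=x(x-z)\partial_x$, $\theta_2=y(y-z)\partial_y$. The field $a\theta_1+b\theta_2$ is tangent to the sixth line exactly when $\alpha$ divides $a\,x(x-z)+2b\,y(y-z)$. The forms $x(x-z)$, $y(y-z)$ and $\alpha$ are a regular sequence. Their Koszul complex shows that $AR(g)$ has three minimal generators, of degrees $3,3,4$, and one relation, of degree $5$. By Lemma \ref{lem3}, the surface is nearly free, with generators of degrees $3,3,4,4$.

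Any admissible $\rho_1,\rho_2$ have degree $3$, so they lie in the summand $M$. This module has rank $2$ and needs three generators. Hence $M/(S\rho_1+S\rho_2)$ is a nonzero torsion module, and the surface is not tame.

(ii) We use the arrangements of twelve lines
$$g_\tau=xyz(x-\tau y)(x^2-\tau y^2)(z-y)(z^2-\tau y^2)(x-z)(x^2-\tau z^2),\qquad\tau\neq0,1,$$
found by Anghel, Anghel and Stan. By \cite[Proposition 4.1]{AAS}, their intersection lattices are isomorphic, by isomorphisms fixing the three coordinate lines. By the same result, $AR(g_\tau)$ has three minimal generators, of degrees $5,7,7$ if $\tau=-1$, and of degrees $6,6,6$ otherwise. Put $f_\tau=g_\tau\cdot(w^7-x^7)$. Its matroid is the parallel connection, along the element $x$, of the matroid of $g_\tau$ with that of a pencil of eight planes. So its lattice does not depend on $\tau$.

For $\tau=-1$, the relation $\rho_1\in M$ has degree $5$, and we may take for $\rho_2$ a generator of the summand $S(-7)$. The quotient $M/S\rho_1$ is torsion-free, so the surface is tame. For $\tau\neq-1$, both $\rho_1$ and $\rho_2$ have degree $6$ and lie in $M$. The argument used in (i) shows that the surface is not tame.
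\endproof

\end{document}
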